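# A short proof of the Kapovich–Leeb–Porti theorem on cocompact domains of discontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich, Leeb and Porti proved that an Anosov subgroup acts properly discontinuously and cocompactly on the complement in $G/Q$ of any balanced thickening of its limit set $\Lambda\subset G/P$. Their proof of cocompactness transfers expansion from $G/P$ to $G/Q$. We show that no transfer is needed. We regard a point of $G/Q$ as a compact subset of $G/P$ and measure its distance to $\Lambda$ there. This proves the theorem in full generality from the Bruhat decomposition and point-set topology. We also give a short proof of their nonemptiness theorem and extend it to all groups of real rank at least three.

## 1. Introduction

### Setting

Let $G$ be a noncompact semisimple Lie group with finite centre. As in [KLP], it may have finitely many components, provided it preserves the types of flags. Let $B=MAN$ be a minimal parabolic subgroup. Let $W$ be the restricted Weyl group, with Bruhat order $\le$ and longest element $w_0$. Fix proper parabolic subgroups $P,Q\supset B$, with Weyl groups $W_P,W_Q\subset W$, and assume $w_0W_Pw_0=W_P$.

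Points $p,q\in G/P$ are *opposite* if $(p,q)\in G\cdot(P,w_0P)$. Write $C(p)$ for the set of points opposite to $p$. A subset of $G/P$ is *antipodal* if any two distinct points of it are opposite.

An *ideal*, or *thickening*, is a subset $I\subset W$ such that $v\le w\in I$ implies $v\in I$. It is *fat* if $I\cup w_0I=W$, *slim* if $I\cap w_0I=\emptyset$, and *balanced* if it is both. For an ideal with $W_PIW_Q=I$ and a set $\Lambda\subset G/P$, put
$$
O_w=G\cdot(P,wQ)\subset G/P\times G/Q,\qquad R=\bigcup_{w\in I}O_w,
$$
$$
\operatorname{Th}(\Lambda)=\{x\in G/Q:\ (\lambda,x)\in R\text{ for some }\lambda\in\Lambda\}.
$$

A sequence $(g_n)$ in $G$ *contracts from $\lambda_-$ to $\lambda_+$*, where $\lambda_\pm\in G/P$, if $g_n\to\lambda_+$ uniformly on compact subsets of $C(\lambda_-)$. Let $\Gamma<G$ be discrete. Its *limit set* $\Lambda\subset G/P$ consists of the points $\lambda_+$ of all contracting sequences of distinct elements of $\Gamma$. It is $\Gamma$-invariant. Consider three conditions.

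- **(C)** Every sequence of distinct elements of $\Gamma$ has a contracting subsequence.
- **(E)** $\Gamma$ is *expanding at* $\Lambda$: for each $\lambda\in\Lambda$ there are $\gamma\in\Gamma$, $c>1$ and a neighbourhood $U$ of $\lambda$ in $G/P$ such that $d(\gamma p,\gamma q)\ge c\,d(p,q)$ for all $p,q\in U$.
- **(A)** $\Lambda$ is antipodal.

In [KLP] the metric $d$ is Riemannian. Here it may be any metric inducing the topology of $G/P$. Groups satisfying all three conditions are the *CEA subgroups* of [KLP]. They coincide with the $P$-Anosov subgroups (see [KLP, Remark 1.8] and [KLP2]), but we do not use this.

### Results

**Theorem A** ([KLP, Theorems 1.6, 1.9, 1.10]). *Let $\Gamma<G$ be discrete with limit set $\Lambda\subset G/P$. Let $I$ be an ideal with $W_PIW_Q=I$. Then $\Omega=G/Q\setminus\operatorname{Th}(\Lambda)$ is open and $\Gamma$-invariant, and:*

1. *If (C) holds and $I$ is fat, then $\Gamma$ acts properly discontinuously on $\Omega$.*
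2. *If (E) and (A) hold and $I$ is slim, then $\Gamma$ acts cocompactly on $\Omega$.*

*In particular, if $\Gamma$ is a CEA subgroup and $I$ is balanced, the action on $\Omega$ is properly discontinuous and cocompact.*

In the notation of [KLP], $G/P=\mathrm{Flag}_{\tau_{mod}}$, $G/Q=\mathrm{Flag}_{\nu_{mod}}$, and $G/B$ is the Furstenberg boundary. They state part 1 on the whole visual boundary of the symmetric space. We deduce that form in §4.

**Theorem B.** *Let $P=Q=B$. Suppose that $G$ has real rank at least $3$, or that $W$ has type $A_2$. Then there is a balanced ideal such that $\operatorname{Th}(\Lambda)\ne G/B$ for every compact antipodal set $\Lambda\subset G/B$.*

This contains the nonemptiness theorem [KLP, Theorem 1.12], which assumes that $W$ has an irreducible factor not of type $A_1$, $B_2$ or $G_2$.

### Previous work

Guichard and Wienhard [GW] constructed cocompact domains in particular flag manifolds, proving compactness by a homological argument. The general theorem is due to Kapovich, Leeb and Porti, and theirs is the simplest earlier proof of it that I know. After showing that slim thickenings of opposite points are disjoint, they prove cocompactness in five steps [KLP, §§7.1, 7.2, 5.3]:

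- (a) Lipschitz lifting of flags along galleries.
- (b) A two-sided comparison of distances in $G/P$ with distances to thickenings in $G/Q$.
- (c) A fibre bundle structure on $\operatorname{Th}(\Lambda)\to\Lambda$.
- (d) Iteration of (E) until the expansion exceeds the Lipschitz losses, which gives expansion on $G/Q$ transverse to the fibres.
- (e) A proof that transverse expansion implies cocompactness.

Stecker and Treib [ST] extend this strategy to oriented flag manifolds. For isotropic subspaces, Guichard, Kassel and Wienhard [GKW, §4] verify transverse expansion by explicit estimates on lines and subspaces in projective space; this is a precursor of our viewpoint. Kapovich and Leeb [KL] treat a Finsler compactification, with more machinery. Davalo and Riestenberg [DR] use Dirichlet domains for certain groups and thickenings. Further results on properness and maximal domains appear in [St] and [CLSS].

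### What is new

The main new point is the proof of cocompactness. Instead of the fibres of $R$ in $G/Q$, we use its fibres in $G/P$,
$$
D(x)=\{p\in G/P:\ (p,x)\in R\},
$$
and the function $x\mapsto\operatorname{dist}(D(x),\Lambda)$. Condition (E) applies to this function directly, with no loss in the constant. **Steps (a)–(d) disappear**, and step (e) is replaced by Proposition 1, whose proof is about as long. No distance in $G/Q$ is estimated.

The proof of Theorem B is also new. It replaces the ball packings and the induction through links of the Tits building in [KLP, §8] by one limit argument and a computation with two roots. It also covers the products of types $A_1,B_2,G_2$ of total rank at least three, which [KLP, Theorem 1.12] excludes.

The remaining ideas are known. Using expansion to push orbits away from a limit set comes from Sullivan [Su] and [KLP, §5.3]. The properness argument is that of [KLP, Proposition 6.5], written in terms of orbits. Lemma 2 is the usual torus degeneration for opposite Schubert varieties (compare [Br, §1.3]). We prove all of these below and assume no result of [KLP].

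## 2. A cocompactness criterion

The definition of expansion in (E) makes sense in any metric space.

**Proposition 1.** *Let a group $\Gamma$ act by homeomorphisms on compact metric spaces $(Y,d)$ and $Z$. Suppose it is expanding at a nonempty compact invariant set $\Lambda\subset Y$. Let $x\mapsto D(x)$ be an equivariant, Hausdorff continuous map from $Z$ to the nonempty compact subsets of $Y$. If each $D(x)$ contains at most one point of $\Lambda$, then $\Gamma$ acts cocompactly on*
$$\Omega=\{x\in Z:\ D(x)\cap\Lambda=\emptyset\}.$$

*Proof.* The function
$$f(x)=\min\{d(p,\mu):\ p\in D(x),\ \mu\in\Lambda\}$$
is continuous and bounded on $Z$, and $\Omega=\{f>0\}$.

Let $z\notin\Omega$, so that $D(z)\cap\Lambda$ is a single point $\lambda$. Take $\gamma,c,U$ from the expansion at $\lambda$. We claim that
$$f(\gamma x)\ge c\,f(x)\quad\text{for all $x$ in a neighbourhood of $z$.}\tag{1}$$
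It suffices to check this for the late terms of any sequence $x_n\to z$. Since $D(\gamma x_n)=\gamma D(x_n)$ and $\Lambda=\gamma\Lambda$, there are $p_n\in D(x_n)$ and $\mu_n\in\Lambda$ with $f(\gamma x_n)=d(\gamma p_n,\gamma\mu_n)$. These numbers tend to $f(\gamma z)=0$. Hence every accumulation point $(p,\mu)\in D(z)\times\Lambda$ of $(p_n,\mu_n)$ has $p=\mu$, and so equals $(\lambda,\lambda)$. For large $n$ we therefore have $p_n,\mu_n\in U$, and
$$f(\gamma x_n)=d(\gamma p_n,\gamma\mu_n)\ge c\,d(p_n,\mu_n)\ge c\,f(x_n).$$
This proves (1).

Cover the compact set $Z\setminus\Omega$ by finitely many open sets on which an inequality (1) holds, and let $c_0>1$ be the least of their constants. The complement $K$ of their union is a compact subset of $\Omega$. If an orbit in $\Omega$ missed $K$, then for each point $x$ of it there would be another point $x'$ of it with $f(x')\ge c_0f(x)>0$. So $f$ would be unbounded. Hence $\Gamma K=\Omega$. ∎

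## 3. Three lemmas on flag manifolds

We use the following classical facts.

**(F1) Bruhat decomposition** ([Kn, Ch. VII], [Bo, Ch. IV, §2]). We have $G=\bigsqcup_{w\in W}NwB$. The orbits $O_w$ cover $G/P\times G/Q$, and $O_v=O_w$ if and only if $v\in W_PwW_Q$. Opposition is an open symmetric relation on $G/P$.

**(F2) Bruhat order** ([BB, Chs. 2 and 4]). We have $v\le w$ if and only if $v$ is a subword of a reduced word for $w$. The order is generated by the relations $w<ws_\delta$, where $\delta$ and $w\delta$ are positive roots and $s_\delta$ is the reflection in $\delta$. It is reversed by $w\mapsto w_0w$.

**(F3) Closures of cells** ([BT, §3]). We have $\overline{BwB}=\bigcup_{v\le w}BvB$.

We recall the standard reason for (F3). For a simple reflection $s$, the group $P_s=B\cup BsB$ is compact modulo $B$, and $BsB$ is dense in it. So for a reduced word $w=s_1\cdots s_k$, the product $P_{s_1}\cdots P_{s_k}$ is closed and contains $BwB=Bs_1B\cdots Bs_kB$ as a dense subset. By the rule $BsB\cdot BvB\subset BvB\cup BsvB$, this product is the union of the cells of the subwords.

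By (F3),
$$\overline{O_w}=\bigcup_{v\le w}O_v\tag{2}$$
when $P=Q=B$. The general case follows by projecting from the compact space $G/B\times G/B$. Thus **$R$ is closed and $G$-invariant**. By (F1), it meets $O_w$ only if $w\in I$.

We also use that if $x_n\to x$ in $G/Q$, then $x_n=h_nx$ for some $h_n\to1$ in $G$. This holds because orbit maps are open.

**Lemma 2.** *Let $p,q\in G/P$ be opposite and let $x\in G/Q$. Then there is $w\in W$ with $(p,x)\in O_w$ and $O_{w_0w}\subset\overline{G\cdot(q,x)}$. Consequently, if $I$ is slim, $D(x)$ contains no pair of opposite points.*

*Proof.* We may assume $(p,q)=(P,w_0P)$. Write $x=nwQ$ with $n\in N$. Then $(p,x)\in O_w$. Choose $a_k\in A$ with $a_kna_k^{-1}\to1$. Since $A$ fixes $w_0P$ and $wQ$,
$$a_k(q,x)=(w_0P,\ a_kna_k^{-1}wQ)\longrightarrow(w_0P,wQ)\in O_{w_0w}.$$
This proves the first assertion. If $p,q\in D(x)$, it follows that $O_w$ and $O_{w_0w}$ both lie in $R$. Then $w,w_0w\in I$, so $I$ is not slim. ∎

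**Lemma 3.** *Let $(g_n)$ contract from $\lambda_-$ to $\lambda_+$. Suppose $x_n\to x$ and $g_nx_n\to y$ in $G/Q$. If $(\lambda_-,x)\in O_w$, then $(\lambda_+,y)\in\overline{O_{w_0w}}$.*

*Proof.* Write $(\lambda_-,x)=g(P,wQ)$ and put $p=gw_0P$. Then $p\in C(\lambda_-)$ and $(p,x)\in O_{w_0w}$. Write $x_n=h_nx$ with $h_n\to1$. Since $h_np\to p$, contraction gives $g_nh_np\to\lambda_+$. Hence $g_nh_n(p,x)\to(\lambda_+,y)$. ∎

**Lemma 4.** *The limit set $\Lambda$ is compact. If a sequence of distinct elements $\gamma_n\in\Gamma$ contracts from $\lambda_-$ to $\lambda_+$, then $\lambda_-\in\Lambda$.*

*Proof.* Let $\lambda_k\in\Lambda$ converge to $\lambda$. For each $k$, some sequence of distinct elements of $\Gamma$ contracts from a point $\mu_k$ to $\lambda_k$. We may assume $\mu_k\to\mu$. Take compact sets $L_1\subset L_2\subset\cdots$ in $C(\mu)$ whose interiors cover it. Since opposition is open, after passing to a subsequence of $(\mu_k,\lambda_k)$ we have $L_k\subset C(\mu_k)$. Choose distinct $g_k\in\Gamma$ mapping $L_k$ into the $1/k$-ball about $\lambda_k$. Then $(g_k)$ contracts from $\mu$ to $\lambda$, so $\lambda\in\Lambda$.

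For the second assertion we show that $(\gamma_n^{-1})$ contracts from $\lambda_+$ to $\lambda_-$. Otherwise, along a subsequence, there are $q_n\to q\in C(\lambda_+)$ with $\gamma_n^{-1}q_n\to p\ne\lambda_-$. Take $Q=P$ and let $(\lambda_-,p)\in O_w$. By Lemma 3, $\overline{O_{w_0w}}$ contains $(\lambda_+,q)$, which lies in the open orbit $O_{w_0}$. So $O_{w_0w}=O_{w_0}$, that is, $w_0w\in W_Pw_0W_P=w_0W_P$. Thus $w\in W_P$ and $p=\lambda_-$, a contradiction. ∎

## 4. Proof of Theorem A

The set $\operatorname{Th}(\Lambda)$ is the projection of the compact $\Gamma$-invariant set $R\cap(\Lambda\times G/Q)$. So $\Omega$ is open and invariant.

**Proper discontinuity.** Suppose the action on $\Omega$ is not properly discontinuous. Then there are distinct $\gamma_n\in\Gamma$ and points $x_n\to x\in\Omega$ with $\gamma_nx_n\to y\in\Omega$. By (C) and Lemma 4, we may assume that $(\gamma_n)$ contracts from $\lambda_-$ to $\lambda_+$, with both points in $\Lambda$.

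Let $(\lambda_-,x)\in O_w$. Since $x\in\Omega$, we have $w\notin I$, so $w_0w\in I$ by fatness. Lemma 3 gives $(\lambda_+,y)\in R$, contradicting $y\in\Omega$.

**Cocompactness.** If $I$ or $\Lambda$ is empty, then $\Omega=G/Q$ is compact. Otherwise we apply Proposition 1 with $Y=G/P$, $Z=G/Q$ and $D(x)=\{p:(p,x)\in R\}$.

The sets $D(x)$ are compact and nonempty, and $D(gx)=gD(x)$ for all $g\in G$. If $x_n\to x$, write $x_n=h_nx$ with $h_n\to1$. Then $D(x_n)=h_nD(x)\to D(x)$, so $D$ is Hausdorff continuous. By Lemma 2 and (A), each $D(x)$ contains at most one point of $\Lambda$. Finally, $\Omega=\{x:D(x)\cap\Lambda=\emptyset\}$ by definition. So the action on $\Omega$ is cocompact. ∎

**The visual boundary.** Let $X$ be the symmetric space of $G$, and view $G/B$ as the set of closed Weyl chambers in $\partial_\infty X$. Let $\Omega_B\subset G/B$ be the domain obtained from $I$ with $Q=B$. The domain $\Omega_\infty\subset\partial_\infty X$ of [KLP] consists of the points all of whose chambers belong to $\Omega_B$.

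If $K\subset\Omega_\infty$ is compact, the chambers meeting $K$ form a compact set $K'\subset\Omega_B$. Moreover, $\gamma K\cap K\ne\emptyset$ implies $\gamma K'\cap K'\ne\emptyset$. So under the hypotheses of part 1, $\Gamma$ acts properly discontinuously on all of $\Omega_\infty$.

When $IW_Q=I$, the domain $\Omega_B$ is the preimage of $\Omega\subset G/Q$, by (F1). Hence $\Omega=\Omega_\infty\cap G\eta$ for any $\eta\in\partial_\infty X$ with stabilizer $Q$. These are the domains in [KLP, Theorems 1.9 and 1.10].

## 5. Proof of Theorem B

Now $P=Q=B$. Write $\operatorname{pos}(p,x)=w$ if $(p,x)\in O_w$. By Lemma 2 and (2),
$$\operatorname{pos}(q,x)\ge w_0\operatorname{pos}(p,x)\quad\text{if $p$ and $q$ are opposite.}\tag{3}$$

**Lemma 5.** *Let $I$ be balanced and let $u$ be a minimal element of $W\setminus I$. Suppose $\operatorname{Th}(\Lambda)=G/B$ for some compact antipodal set $\Lambda$. Then every $w<u$ satisfies $w\le w_0u$.*

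*Proof.* Fix $\lambda_0\in\Lambda$. By (F3) there are $x_n\to y$ with $\operatorname{pos}(\lambda_0,x_n)=u$ and $\operatorname{pos}(\lambda_0,y)=w$. Choose $\lambda_n\in\Lambda$ with $\operatorname{pos}(\lambda_n,x_n)\in I$.

Since $u\notin I$, we have $\lambda_n\ne\lambda_0$. So $\operatorname{pos}(\lambda_n,x_n)\ge w_0u$ by (3). Equality holds because $w_0u$ is maximal in $I=w_0(W\setminus I)$. By (2), an accumulation point $\lambda\in\Lambda$ of $(\lambda_n)$ satisfies $\operatorname{pos}(\lambda,y)\le w_0u$.

Thus $\lambda\in D(y)$. Also $\lambda_0\in D(y)$, since $w\in I$ by minimality of $u$. Lemma 2 gives $\lambda=\lambda_0$, and hence $w\le w_0u$. ∎

It remains to find a balanced ideal $I$, a minimal element $u$ of $W\setminus I$, and an element $w<u$ with $w\not\le w_0u$. Below, roots are indivisible restricted roots.

**Case 1: some irreducible factor of $W$ is not of type $A_1$, $B_2$ or $G_2$.** Then the Dynkin diagram has a simple edge. That is, there are simple roots $\alpha_1,\alpha_2$ of equal length at angle $2\pi/3$. Let $\beta$ be the dominant root in $W\alpha_1$, and put
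$$\rho(v)=v^{-1}\beta,\qquad I=\{v\in W:\ \rho(v)\text{ is a positive root}\}.$$

Write $\mu\succeq\nu$ if $\mu-\nu$ is a nonnegative combination of simple roots. For each root $\delta$ we have $\rho(vs_\delta)=\rho(v)-\langle\beta,v\delta^\vee\rangle\delta$. So (F2) gives
$$v\le v'\ \Longrightarrow\ \rho(v)\succeq\rho(v').\tag{4}$$
Hence $I$ is an ideal. The root $-w_0\beta$ is dominant and lies in $W\beta$, so it equals $\beta$. Therefore $\rho(w_0v)=-\rho(v)$, and $I$ is balanced.

Choose $u$ minimal with $\rho(u)=-\alpha_1$. The only negative root that is $\succeq-\alpha_1$ is $-\alpha_1$ itself. So by (4), $u$ is minimal in $W\setminus I$.

Let $\delta$ be the root $\alpha_1+\alpha_2$. Since $\langle\beta,u\delta\rangle=-\langle\alpha_1,\delta\rangle<0$, the root $u\delta$ is negative. Thus $w=us_\delta$ satisfies $w<u$. Now
$$\rho(w)=s_\delta(-\alpha_1)=\alpha_2,\qquad\rho(w_0u)=\alpha_1.$$
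Since $\alpha_2\not\succeq\alpha_1$, (4) gives $w\not\le w_0u$.

This proves [KLP, Theorem 1.12]. It also gives the refinement in [KLP, §8.3] that $I$ can be taken to be a metric thickening of root type. Indeed, $I=\{v:\angle(v\vartheta,\beta)\le\pi/2\}$ for any $\vartheta$ in the open positive chamber.

**Case 2: all factors have type $A_1$, $B_2$ or $G_2$, and the rank is at least $3$.** For a simple reflection $s$, let $u_s$ be the element of the factor containing $s$ whose reduced word begins with $s$ and has length $1$, $2$ or $3$, respectively. The ideal
$$J_s=\{v\in W:\ v\not\ge u_s\}$$
is balanced. This can be checked in the factor containing $s$, and it is clear for $A_1$. In a dihedral factor, $J_s$ consists of the elements shorter than $u_s$ and the other element of the same length. Multiplication by $w_0$ exchanges these two elements of middle length, and exchanges the shorter elements with the longer ones.

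Choose distinct simple reflections $r,s,t$ such that the factor containing $r$ contains neither $s$ nor $t$. Let $I$ consist of the elements lying in at least two of $J_r,J_s,J_t$. This is an ideal. It is balanced because multiplication by $w_0$ reverses all three memberships.

The element $u=u_ru_s$ lies in $J_t$ but in neither $J_r$ nor $J_s$. Every $v<u$ lies in $J_t$ and in at least one of $J_r,J_s$. So $u$ is minimal in $W\setminus I$. Take $w=u_s<u$. Since $u\notin J_s$, we have $w_0u\in J_s$, which says that $w\not\le w_0u$. ∎
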